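\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{shuffle}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[defn]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\cC{\mathcal{C}}
\def\1{\mathbf{1}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}

\title{Linear codes and the cost of\\ high-order dynamical decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many Pauli pulses are needed to decouple a large register of $m$ qubits from an arbitrary bath to a given order $N$. For every fixed $N$ the answer is
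\[4^m\,m^{\lfloor (N-1)/2\rfloor+o(1)},\]
whereas nested Uhrig decoupling uses $(N+1)^{2m}$ pulses. The upper bound is attained by explicit sequences on a uniform time grid: we show that the order of a Walsh sequence equals the minimum distance of an associated linear code. The lower bound allows arbitrary real pulse times, and rests on the shuffle identity for iterated integrals. We also show that $4^{m+o(m)}$ pulses suffice for every order $N=o(m)$, and we extend this statement to qudits.
\end{abstract}

\tableofcontents

\section{Introduction}

Dynamical decoupling protects a quantum system from its environment by applying fast unitary pulses to the system alone. It grew out of spin echo techniques, and its general form is due to Viola, Knill and Lloyd \cite{VKL} and to Zanardi \cite{Zanardi}. A sequence of total duration $T$ has \emph{order $N$} if, for every bounded Hamiltonian of the system and the bath, the resulting evolution acts on the bath only, up to an error $O(T^{N+1})$. Every pulse takes time and adds errors, so one wants to reach a given order with as few pulses as possible.

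Consider $m$ qubits controlled by instantaneous Pauli pulses, and let $L(m,N)$ be the least number of intervals of free evolution in a sequence of order $N$. The first two orders are classical. Spending equal time in each of the $4^m$ Pauli frames gives order one, and no shorter sequence does so, even with arbitrary unitary pulses \cite{WRJB}. Following this cycle by its mirror image gives order two \cite{VKL}. Hence
\[L(m,1)=4^m\,,\qquad 4^m\leq L(m,2)\leq 2\cdot 4^m\,.\]

The known constructions of higher order are much longer. The concatenated sequences of Khodjasteh and Lidar \cite{KL} use $4^{mN}$ intervals. Uhrig's sequence \cite{Uhrig} and the quadratic sequence of West, Fong and Lidar \cite{WFL} led to \emph{nested Uhrig decoupling} (NUDD), see Wang and Liu \cite{WL} and Jiang and Imambekov \cite{JI}. It gives
\begin{equation}\label{eq:nudd}
L(m,N)\leq (N+1)^{2m}\,.
\end{equation}
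Wang and Liu \cite[Sec.~III]{WL} raised the question of whether NUDD is optimal or nearly so, and observed that mirror symmetry does much better at order two. For $N\geq 3$ we know of no construction with $o(16^m)$ intervals. Recently Kim and Marvian \cite{KM} obtained $O(4^mN)$ pulses for the weaker task of cancelling the terms which are linear in the coupling. Their sequences leave an error of order $T^2$ which is quadratic in the coupling, and their comparison table lists \eqref{eq:nudd} for full cancellation.

In this paper we determine the growth of $L(m,N)$ in $m$ at every order. Throughout, we write
\[k=\Big\lfloor\frac{N-1}{2}\Big\rfloor\]
and take all logarithms in base $2$. Our results are the following.
\begin{itemize}
\item In Theorem \ref{thm:main} we prove that, for fixed $N\geq 3$ and all large $m$,
\begin{equation}\label{eq:intro}
c_N\,\frac{4^m m^k}{(\log m)^{k-1}}\leq L(m,N)\leq C_N\,4^m m^k\,,
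\end{equation}
with explicit positive constants. For $N=3$ we also obtain the constant $\liminf_m L(m,3)/(m4^m)=2$, see Corollary \ref{cor:three}.
\item In Theorem \ref{thm:walsh} we show that the order of a Walsh sequence is exactly the minimum distance of a code. In particular, every binary linear code of length $\ell$, dimension $2m$ and distance $N$ gives a sequence of order $N$ with $2^\ell$ equal intervals.
\item In Corollary \ref{cor:qudits} we show that, for $m$ qudits of any dimension $d$, the least number of intervals is $d^{2m+o(m)}$ as long as $N=o(m)$.
\end{itemize}
Thus the base of the exponential in $L(m,N)$ does not depend on the order, and NUDD is exponentially far from optimal at every order $N\geq 3$ as well.

Walsh sequences were introduced in this context by Hayes, Khodjasteh, Viola and Biercuk \cite{HKVB}. For a single qubit their order was computed by Qi and Dowling \cite{QD} and by Qi, Dowling and Viola \cite{QDV}, who list the extension to several qubits among the remaining problems. Their formula is the case $m=1$, $d=2$ of Theorem \ref{thm:walsh}. Codes have also been used for first-order decoupling of local interactions, see \cite{BRW,NRB}. In those works the coordinates of the code label the qubits, and a distance controls the locality of the errors. Here the coordinates label the digits of the time variable, and the distance is the order.

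The lower bound needs a different idea, because the pulse times are free real parameters. This freedom matters: against pure dephasing of one qubit, Uhrig's sequence has $N+1$ intervals where a Walsh sequence needs $2^N$. We study the iterated integrals of the sequence relative to its current frame. By the shuffle identity, a combination of such integrals of degree at most $k$ has the same $L^2$ norm on the times spent in each frame. The dimension of the resulting space of step functions therefore bounds the number of visits to every frame from below. This step follows the classical proof of Rao's bound for orthogonal arrays \cite{Rao}. We then estimate the dimension by a combinatorial argument which uses only the positivity of the interval lengths.

The paper is organised in three further sections. Section 2 translates the decoupling order into a symmetry of iterated integrals. Section 3 contains the constructions. Section 4 proves the lower bound and combines the two estimates.

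\section{Pulse sequences and iterated integrals}

\subsection{Schedules and words}

Let $G$ be a non-trivial finite abelian group, written additively, and let $\widehat G$ be its group of characters.

\begin{defn}
A \emph{schedule} of length $L$ is a function $\gamma\colon[0,1)\to G$, together with a partition of $[0,1)$ into consecutive half-open intervals $I_1,\dots,I_L$ of lengths $\tau_1,\dots,\tau_L>0$, such that $\gamma$ takes a constant value $\gamma_i$ on $I_i$. We call the elements of $G$ \emph{frames}.
\end{defn}

For a word $w=g_1\cdots g_n$ over the alphabet $G$ and $t\in[0,1]$ we set
\begin{equation}\label{eq:S}
S_t(w)=\int_{0<t_1<\dots<t_n<t}\ \prod_{j=1}^n\1_{\{\gamma(t_j)=g_j\}}\,dt_1\cdots dt_n\,.
\end{equation}
The value on the empty word is $1$, and we extend $S_t$ linearly. Let $v\shuffle w$ be the sum, with multiplicities, of all interleavings of the words $v$ and $w$. Splitting a product of two simplices according to the order of the coordinates gives the shuffle identity \cite{Chen,Ree}
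\begin{equation}\label{eq:shuffle}
S_t(v)\,S_t(w)=S_t(v\shuffle w)\,.
\end{equation}
We write $w+g$ for the word obtained by adding $g$ to every letter of $w$. This operation commutes with concatenation and with $\shuffle$.

\begin{defn}
A schedule is \emph{$N$-balanced} if $S_1(w+g)=S_1(w)$ for every $g\in G$ and every word $w$ of length at most $N$.
\end{defn}

The Fourier transform of $S_1$ on $G^n$ is
\begin{equation}\label{eq:Shat}
\widehat S(\chi_1,\dots,\chi_n)=\int_{0<t_1<\dots<t_n<1}\ \prod_{j=1}^n\chi_j(\gamma(t_j))\,dt_1\cdots dt_n\,,\qquad \chi_j\in\widehat G\,.
\end{equation}
A function on $G^n$ is invariant under the diagonal subgroup exactly when its transform is supported on the annihilator of that subgroup. Hence a schedule is $N$-balanced if and only if
\begin{equation}\label{eq:fourier}
\widehat S(\chi_1,\dots,\chi_n)=0\qquad\text{whenever $n\leq N$ and $\chi_1\cdots\chi_n\neq 1$}\,.
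\end{equation}

\subsection{The decoupling order}

Consider $m$ qudits of dimension $d\geq 2$, and put $G=\Z_d^{2m}$, where $\Z_d=\Z/d\Z$. Let $X$ and $Z$ be the shift and clock matrices on $\C^d$. To $g=(u,v)\in \Z_d^m\times\Z_d^m$ we attach the unitary $W_g=\bigotimes_{j=1}^mX^{u_j}Z^{v_j}$. For $d=2$ these are the Pauli strings, up to phases. The $W_g$ form a basis of the operators on $(\C^d)^{\otimes m}$, they are traceless for $g\neq0$, and $W_gW_h$ is a phase times $W_{g+h}$. Moreover
\[W_g^\dagger W_hW_g=\chi_h(g)\,W_h\,,\]
where $h\mapsto\chi_h$ is an isomorphism from $G$ onto $\widehat G$.

Given a schedule and a bounded Hamiltonian $H$ on the tensor product of the system with a bath, we define
\[U(T)=\big(W_{\gamma_L}^\dagger e^{-\ii T\tau_LH}W_{\gamma_L}\big)\cdots\big(W_{\gamma_1}^\dagger e^{-\ii T\tau_1H}W_{\gamma_1}\big)\,,\]
where the $W_g$ act on the system only. This is the evolution produced by the pulses $W_{\gamma_{i+1}}W_{\gamma_i}^\dagger$ between consecutive intervals, together with one pulse at each end. Every sequence of such pulses whose product is a scalar has this form, up to a phase.

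\begin{defn}
A schedule has \emph{order $N$} if, for every bath and every bounded Hamiltonian $H$, there are bath operators $B(T)$ with $U(T)=\mathrm{Id}\otimes B(T)+O(T^{N+1})$ as $T\to0$. We denote by $L_d(m,N)$ the least length of such a schedule, and we put $L(m,N)=L_2(m,N)$.
\end{defn}

The next criterion is the usual starting point for proofs of universality, see for instance \cite{JI}. We need both directions.

\begin{prop}\label{prop:order}
A schedule has order $N$ if and only if it is $N$-balanced. In that case one can choose $B(T)$ so that, for all $T\geq0$,
\[\|U(T)-\mathrm{Id}\otimes B(T)\|\leq\frac{(T\|H\|)^{N+1}}{(N+1)!}\,.\]
\end{prop}

\begin{proof}
Write $H=\sum_hW_h\otimes B_h$. Then $U(T)$ is the time-ordered exponential over $[0,1]$ of $-\ii T\sum_h\chi_h(\gamma(t))\,W_h\otimes B_h$. The term of degree $n$ in its Dyson series is
\begin{equation}\label{eq:dyson}
(-\ii T)^n\sum_{h_1,\dots,h_n}\widehat S(\chi_{h_1},\dots,\chi_{h_n})\;W_{h_n}\cdots W_{h_1}\otimes B_{h_n}\cdots B_{h_1}\,.
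\end{equation}
Assume \eqref{eq:fourier}. For $n\leq N$ only the summands with $h_1+\dots+h_n=0$ remain, and their system factors are scalars. The remainder after degree $N$ is an integral over an $(N+1)$-simplex of $N+1$ conjugates of $-\ii TH$ times a unitary. This gives the stated bound.

Conversely, suppose that the schedule has order $N$. Fix $n\leq N$ and $h_1,\dots,h_n$ with non-zero sum. Take a bath with orthonormal basis $|0\rangle,\dots,|n\rangle$ and
\[H=\sum_{j=1}^n\Big(W_{h_j}\otimes|j\rangle\langle j-1|+W_{h_j}^\dagger\otimes|j-1\rangle\langle j|\Big)\,.\]
There is only one way to pass from $|0\rangle$ to $|n\rangle$ in at most $n$ steps. Therefore
\[\langle n|U(T)|0\rangle=(-\ii T)^n\,\widehat S(\chi_{h_1},\dots,\chi_{h_n})\,W_{h_n}\cdots W_{h_1}+O(T^{n+1})\,.\]
The left-hand side is a scalar up to $O(T^{N+1})$, while $W_{h_n}\cdots W_{h_1}$ is a traceless unitary. So its coefficient vanishes, and \eqref{eq:fourier} holds.
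\end{proof}

\begin{rk}\label{rk:first}
A schedule of order one visits every frame, so $L_d(m,N)\geq d^{2m}$. The same bound holds for arbitrary unitary frames $V_i$, see \cite{WRJB}. Indeed, order one means that $A\mapsto\sum_i\tau_iV_i^\dagger AV_i$ is the completely depolarising channel, and this channel has Kraus rank $d^{2m}$.
\end{rk}

\section{Walsh schedules}

In this section $G=\Z_d^s$. The application to $m$ qudits is the case $s=2m$.

\subsection{Order and minimum distance}

We write $t=\sum_{i\geq1}b_i(t)d^{-i}$ for the expansion of $t\in[0,1)$ in base $d$, choosing the terminating one when there are two.

\begin{defn}
The \emph{Walsh schedule} generated by $g_1,\dots,g_\ell\in G$ is
\[\gamma(t)=\sum_{i=1}^\ell b_i(t)\,g_i\,,\]
with its $d^\ell$ equal intervals. For $\chi\in\widehat G$ we set $\supp\chi=\{i\leq\ell\colon\chi(g_i)\neq1\}$. The \emph{distance} of the schedule is $\min_{\chi\neq1}|\supp\chi|$.
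\end{defn}

If $d=2$ and the $g_i$ are the columns of a generator matrix of a binary linear code of length $\ell$ and dimension $s$, then the sets $\supp\chi$ are the supports of the codewords. The distance of the schedule is then the minimum distance of the code.

\begin{thm}\label{thm:walsh}
A Walsh schedule is $N$-balanced if and only if its distance is at least $N$.
\end{thm}

\begin{proof}
Suppose that the distance is at least $N$. Fix $n\leq N$ and characters $\chi_1,\dots,\chi_n$ whose product $\chi$ is non-trivial. We discard the null set of tuples in which some coordinate has a terminating expansion.

For $t_1<\dots<t_n$ and $j<n$, let $\pi_j$ be the first position at which the digits of $t_j$ and $t_{j+1}$ differ. The inequality $t_j<t_{j+1}$ is decided by the two digits at position $\pi_j$. Since $|\supp\chi|\geq n$, the set
\[\supp\chi\setminus\{\pi_1,\dots,\pi_{n-1}\}\]
is not empty. Let $A_i$ be the part of the simplex on which its least element is $i$. The sets $A_i$, $i\in\supp\chi$, partition the simplex.

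Let $\theta_i$ be the map which adds $1$ modulo $d$ to the $i$-th digit of each of $t_1,\dots,t_n$ and leaves the other digits unchanged. It is a piecewise translation of the cube with $\theta_i^d=\mathrm{id}$, so it preserves Lebesgue measure. It also preserves the positions $\pi_j$. On $A_i$ it changes no digit at any of these positions, so it preserves the inequalities $t_j<t_{j+1}$. Hence $\theta_i(A_i)=A_i$.

Because $dg_i=0$, the map $\theta_i$ adds $g_i$ to every $\gamma(t_j)$. It therefore multiplies the integrand of \eqref{eq:Shat} by $\chi(g_i)\neq1$. The integral over each $A_i$ must vanish, and \eqref{eq:fourier} follows.

Conversely, suppose that some $\chi\neq1$ has $r=|\supp\chi|<N$. Integrating digit by digit, we find
\[\int_0^1\chi(\gamma(t))\,e^{zt}\,dt=\frac{e^{zd^{-\ell}}-1}{z}\ \prod_{i=1}^\ell\ \sum_{b=0}^{d-1}\chi(g_i)^b\,e^{zbd^{-i}}\,.\]
For $i\in\supp\chi$ the $i$-th factor equals $(1-e^{zd^{1-i}})/(1-\chi(g_i)e^{zd^{-i}})$, which has a simple zero at $z=0$. The other factors do not vanish there. So the left-hand side has a zero of order exactly $r$, and
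\[\widehat S(\underbrace{1,\dots,1}_{r},\chi)=\frac1{r!}\int_0^1\chi(\gamma(t))\,t^r\,dt\neq0\,.\]
As $r+1\leq N$, the schedule is not $N$-balanced.
\end{proof}

\begin{rk}
For $d=2$ and $s=1$, the repetition code gives the Prouhet--Thue--Morse sequence. Concatenated decoupling corresponds to listing a basis of $G$ a total of $N$ times. This is a code of length $Ns$ and distance $N$, and the savings below come from replacing it by a good code.
\end{rk}

\subsection{The choice of the code}

For qubits and moderate orders we use shortened BCH codes, see \cite[Chap.~9]{MS}.

\begin{prop}\label{prop:bch}
If $k\log(8m)\leq2m$, then $L(m,N)\leq2\cdot4^m(8m)^k$.
\end{prop}

\begin{proof}
Put $s=2m$ and choose the integer $\rho$ with $2s<2^\rho\leq4s$. By hypothesis $k\rho\leq s$, so $\ell=s+k\rho$ is at most $2^\rho-1$. Choose distinct non-zero elements $x_1,\dots,x_\ell$ of $\F_{2^\rho}$ and consider the code
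\[\Big\{c\in\F_2^\ell\colon\ \sum_{i=1}^\ell c_i\,x_i^{2j-1}=0\ \text{ for }1\leq j\leq k\Big\}\,.\]
Its dimension is at least $\ell-k\rho=s$. By squaring, its elements satisfy $\sum_ic_ix_i^j=0$ for all $1\leq j\leq2k$. The Vandermonde determinant then shows that a non-zero element has weight at least $2k+1$.

Take a subcode of dimension $s$ and append a parity bit. The resulting code has distance at least $2k+2\geq N$. By Theorem \ref{thm:walsh} and Proposition \ref{prop:order}, its Walsh schedule has order $N$. The length of this schedule is $2^{\ell+1}\leq2\cdot2^s(4s)^k$.
\end{proof}

For larger orders, and for arbitrary $d$, we use a random code as in the Gilbert--Varshamov bound.

\begin{prop}\label{prop:gv}
For $d\geq2$ and $1\leq N\leq2m$ one has
\[L_d(m,N)\leq d^{\,2m+\lceil N\log(256m/N)\rceil}\,.\]
\end{prop}

\begin{proof}
Put $s=2m$, $y=s/N\geq1$ and $\ell=s+\lceil N\log(128y)\rceil$. Since $\log y\leq y$, we have $\ell\leq2s+7N\leq9s$. Choose $g_1,\dots,g_\ell\in G$ independently and uniformly.

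If $\chi$ has order $\omega\geq2$ in $\widehat G$, then $\chi(g_i)=1$ with probability $1/\omega$. So $|\supp\chi|<N$ has probability at most $\binom{\ell}{N-1}\omega^{-(\ell-N+1)}$. There are at most $\omega^s$ characters of order $\omega$. With $r=\ell-s-N+1\geq2$, the probability that the distance is less than $N$ is therefore at most
\[\binom{\ell}{N-1}\sum_{\omega\geq2}\omega^{-r}\leq\Big(\frac{e\ell}{N}\Big)^N2^{2-r}\leq(25y)^N\,\frac{2^{N+1}}{(128y)^N}\leq\Big(\frac{25}{32}\Big)^N<1\,.\]
Some choice has distance at least $N$, and we conclude as before.
\end{proof}

\subsection{Examples}

The gain is already visible for small registers. The table uses the Hamming and Golay codes and their extensions \cite{MS}. The last column comes from Theorem \ref{thm:lower} below.

\begin{center}
\begin{tabular}{cc|c|ccc}
$m$&$N$&code&Walsh schedule&NUDD&lower bound\\\hline
$2$&$3$&$[7,4,3]$&$128$&$256$&$80$\\
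$2$&$4$&$[8,4,4]$&$256$&$625$&$80$\\
$6$&$7$&$[23,12,7]$&$2^{23}$&$2^{36}$&$13\cdot2^{12}$\\
$6$&$8$&$[24,12,8]$&$2^{24}$&$9^{12}$&$13\cdot2^{12}$\\
$13$&$3$&$[31,26,3]$&$32\cdot2^{26}$&$2^{52}$&$27\cdot2^{26}$
\end{tabular}
\end{center}

\section{The optimal number of pulses}

We now turn to arbitrary schedules. In the next two subsections $G$ is any non-trivial finite abelian group, $N\geq3$, and $\gamma$ is an $N$-balanced schedule of length $L$. Thus $k\geq1$ and $2k+1\leq N$.

\subsection{Relative iterated integrals}

\begin{defn}
The \emph{relative iterated integral} of a word $w$ is the function
\[R_w(t)=S_t\big(w+\gamma(t)\big)\,,\qquad t\in[0,1)\,.\]
For $j\geq0$ we denote by $\cC_j$ the real span of the constant $1$ and of the functions $R_w$, where $w$ has length between $1$ and $j$ and its last letter is not $0$.
\end{defn}

If the last letter of $w$ is not $0$, then the last letter of $w+\gamma_i$ is not $\gamma_i$. By \eqref{eq:S}, the function $S_t(w+\gamma_i)$ is then constant for $t\in I_i$. So every $F\in\cC_j$ is constant on each interval $I_i$, and we identify it with the vector $(F(1),\dots,F(L))$ of its values.

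\begin{prop}\label{prop:rao}
Every frame is used on at least $\dim\cC_k$ intervals. In particular $L\geq|G|\dim\cC_k$.
\end{prop}

\begin{proof}
Let $v,w$ be words of length at most $k$ and let $g\in G$. By \eqref{eq:shuffle},
\[\int_{\{\gamma=g\}}R_vR_w\,dt=\int_0^1S_t\big((v\shuffle w)+g\big)\,\1_{\{\gamma(t)=g\}}\,dt=S_1\big(((v\shuffle w)\,0)+g\big)\,.\]
Here $(v\shuffle w)\,0$ is obtained by appending the letter $0$ to each word of $v\shuffle w$. The resulting words have length at most $2k+1\leq N$, so the right-hand side does not depend on $g$. By bilinearity,
\[\int_{\{\gamma=g\}}F^2\,dt=\frac1{|G|}\int_0^1F^2\,dt\qquad\text{for all }F\in\cC_k\,.\]
Hence the restriction of $\cC_k$ to the indices $i$ with $\gamma_i=g$ is injective.
\end{proof}

To produce elements of $\cC_k$, we define for $b\in G\setminus\{0\}$ the operator
\begin{equation}\label{eq:J}
(J_bF)(i)=\sum_{\substack{u<i\\ \gamma_u-\gamma_i=b}}\tau_u\,F(u)\,.
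\end{equation}

\begin{lem}\label{lem:J}
The operator $J_b$ maps $\cC_j$ into $\cC_{j+1}$, and it preserves non-negativity.
\end{lem}

\begin{proof}
The second assertion is clear. Let $R_w$ be one of the generators of $\cC_j$, the constant $1$ corresponding to the empty word. For $t\in I_i$ we have
\[(J_bR_w)(i)=\int_0^tS_{t'}(w+b+\gamma_i)\,\1_{\{\gamma(t')=b+\gamma_i\}}\,dt'=R_{(w+b)\,b}(t)\,.\]
The word $(w+b)\,b$ has length at most $j+1$ and ends with $b\neq0$.
\end{proof}

\subsection{Counting pivots}

From now on, the only consequence of balance that we use to estimate $\dim\cC_k$ is that every frame is visited.

\begin{defn}
The \emph{pivot} of a non-zero vector $F$ is the least index $i$ with $F(i)\neq0$. We denote by $\Pi_j$ the set of pivots of the non-zero, non-negative elements of $\cC_j$. For $1\leq p\leq q\leq L$ we put
\[\nu(p,q)=\big|\{\gamma_p,\dots,\gamma_q\}\big|\,.\]
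\end{defn}

Clearly $\{1\}=\Pi_0\subset\Pi_1\subset\cdots$ and $\nu(1,L)=|G|$. Vectors with distinct pivots are linearly independent, so
\begin{equation}\label{eq:pivots}
\dim\cC_k\geq|\Pi_k|\,.
\end{equation}
The next lemma says that, after a pivot, the schedule cannot visit many frames without creating pivots of the next degree.

\begin{lem}\label{lem:step}
Let $p\in\Pi_j$ and $p\leq q\leq L$. There are indices $p=p_0<p_1<\dots<p_x\leq q$ in $\Pi_{j+1}$ such that, with $p_{x+1}=q+1$, the numbers $n_i=\nu(p,p_{i+1}-1)$ satisfy
\begin{equation}\label{eq:growth}
n_0=1\,,\qquad n_i\leq1+n_0+\dots+n_{i-1}\quad(1\leq i\leq x)\,.
\end{equation}
In particular $x\geq\log\nu(p,q)$.
\end{lem}

\begin{proof}
Choose a non-negative $F\in\cC_j$ with pivot $p$. For $p\leq v\leq q$ set
\[\Delta(v)=\{0\}\cup\big\{\gamma_u-\gamma_{u'}\colon\ p\leq u<u'\leq v,\ F(u)>0\big\}\,.\]
These sets increase with $v$, and $\Delta(p)=\{0\}$. Let $p_1<\dots<p_x$ be the indices $v\in(p,q]$ for which $\Delta(v)\neq\Delta(v-1)$.

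All the terms of the sum \eqref{eq:J} are non-negative. So a non-zero $b$ belongs to $\Delta(v)$ exactly when $J_bF$ is positive at some index at most $v$. If $b\in\Delta(p_i)\setminus\Delta(p_i-1)$, it follows that $J_bF$ has pivot $p_i$. By Lemma \ref{lem:J}, $p_i\in\Pi_{j+1}$. Also $p_0\in\Pi_j\subset\Pi_{j+1}$.

Since $F(p)>0$, the set $\Delta(v)$ contains $\gamma_p-\gamma_{u'}$ for all $p\leq u'\leq v$. Hence $\nu(p,v)\leq|\Delta(v)|$. On the other hand, the elements added at the index $p_i$ have the form $\gamma_u-\gamma_{p_i}$ with $p\leq u<p_i$, so there are at most $n_{i-1}$ of them. For $0\leq i\leq x$ we obtain
\[n_i\leq|\Delta(p_{i+1}-1)|=|\Delta(p_i)|\leq1+n_0+\dots+n_{i-1}\,,\]
which is \eqref{eq:growth}. By induction $n_i\leq2^i$, and $n_x=\nu(p,q)$.
\end{proof}

Put $K=|\Pi_k|$ and $Q=K^2$. Lemma \ref{lem:step} with $j=0$, $p=1$ and $q=L$ gives
\begin{equation}\label{eq:K1}
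K\geq1+\log|G|\geq2\,.
\end{equation}
To iterate the lemma, we show that the pieces between consecutive pivots occur at every scale $Q^a$.

\begin{lem}\label{lem:iterate}
Let $1\leq r\leq k$, $p\in\Pi_{k-r}$ and $p\leq q\leq L$. If $\nu(p,q)\geq Q^h$ for an integer $h\geq0$, then
\[\big|\Pi_k\cap[p,q]\big|\geq\binom hr\log Q\,.\]
\end{lem}

\begin{proof}
We argue by induction on $r$. Let $p_0,\dots,p_x\in\Pi_{k-r+1}$ be given by Lemma \ref{lem:step}. If $r=1$, the claim follows from $x\geq\log\nu(p,q)\geq h\log Q$.

Let $r\geq2$. We may assume $h\geq2$, since otherwise the binomial coefficient is zero. The $p_i$ all lie in $\Pi_k$, so $x+1\leq K$. Define
\[\nu_i=\nu(p_i,p_{i+1}-1)\,,\qquad M_i=\max(\nu_0,\dots,\nu_i)\,.\]
Then $M_0=1$ and $\nu_i\leq n_i\leq\nu_0+\dots+\nu_i\leq KM_i$. Together with \eqref{eq:growth}, this gives
\begin{equation}\label{eq:nojump}
\nu_i\leq1+iKM_{i-1}\leq QM_{i-1}\quad(1\leq i\leq x)\,,\qquad M_x\geq\frac{n_x}{K}\geq Q^{h-1}\,.
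\end{equation}

For $1\leq a\leq h-1$, let $i(a)$ be the least index $i$ with $M_i\geq Q^a$. It exists by \eqref{eq:nojump}, and it is positive because $M_0=1$. By minimality and \eqref{eq:nojump},
\[Q^a\leq\nu_{i(a)}<Q^{a+1}\,.\]
So the indices $i(a)$ are distinct, and the ranges $[p_{i(a)},p_{i(a)+1}-1]$ are disjoint subsets of $[p,q]$. Each range starts at an element of $\Pi_{k-(r-1)}$. Applying the induction hypothesis to each of them, we get
\[\big|\Pi_k\cap[p,q]\big|\geq\sum_{a=1}^{h-1}\binom a{r-1}\log Q=\binom hr\log Q\,.\qedhere\]
\end{proof}

\begin{thm}\label{thm:lower}
Let $N\geq3$ and $\sigma=\log|G|$. Every $N$-balanced schedule has length $L\geq(\sigma+1)|G|$. If $\sigma\geq2$ and $\sigma\geq4k^2\log\sigma$, then also
\[L\geq|G|\,\frac{\sigma}{2k}\Big(\frac{\sigma}{4k^2\log\sigma}\Big)^{k-1}\,.\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:rao} and \eqref{eq:pivots} we have $L\geq K|G|$. The first claim follows from \eqref{eq:K1}.

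The second claim is clear if $K\geq\sigma^k$. Otherwise $\lambda=\log K$ satisfies $1\leq\lambda\leq k\log\sigma$, and so $\sigma/(2\lambda)\geq2k$. The integer $h=\lfloor\sigma/(2\lambda)\rfloor$ then satisfies
\[h\geq k\,,\qquad h\geq\frac{\sigma}{4\lambda}\,,\qquad Q^h\leq|G|=\nu(1,L)\,.\]
Lemma \ref{lem:iterate} with $r=k$, $p=1$ and $q=L$ yields
\[K\geq2\lambda\binom hk\geq2\lambda\Big(\frac{\sigma}{4k\lambda}\Big)^k=\frac{\sigma}{2k}\Big(\frac{\sigma}{4k\lambda}\Big)^{k-1}\geq\frac{\sigma}{2k}\Big(\frac{\sigma}{4k^2\log\sigma}\Big)^{k-1}\,.\qedhere\]
\end{proof}

\subsection{Matching the two bounds}

\begin{thm}\label{thm:main}
Let $N\geq3$, $k=\lfloor(N-1)/2\rfloor$ and $m\geq2k^2\log(2m)$. Then
\begin{equation}\label{eq:main}
\frac mk\Big(\frac{m}{2k^2\log(2m)}\Big)^{k-1}\leq\frac{L(m,N)}{4^m}\leq2\,(8m)^k\,.
\end{equation}
In particular $L(m,N)=4^m\,m^{k+o(1)}$ for fixed $N$ as $m\to\infty$. More generally, $L(m,N)=4^m\,m^{(1+o(1))k}$ whenever $3\leq N\leq m^{o(1)}$.
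\end{thm}

\begin{proof}
The lower bound is Theorem \ref{thm:lower} with $\sigma=2m$, combined with Proposition \ref{prop:order}. The hypothesis gives $k\log(8m)\leq3k\log(2m)\leq2m$, so the upper bound is Proposition \ref{prop:bch}. Finally, the logarithms of both bounds in \eqref{eq:main} equal $k\log m+O(k\log k+k\log\log m)$.
\end{proof}

At orders three and four the logarithmic factor is absent.

\begin{cor}\label{cor:three}
Both $L(m,3)$ and $L(m,4)$ are $\Theta(m4^m)$, and
\[\liminf_{m\to\infty}\frac{L(m,3)}{m\,4^m}=2\,.\]
\end{cor}

\begin{proof}
The first assertion is the case $k=1$ of \eqref{eq:main}. Theorem \ref{thm:lower} gives $L(m,3)\geq(2m+1)4^m$ for all $m$. For odd $\rho\geq3$, the Hamming code has length $2^\rho-1$, even dimension $2m=2^\rho-\rho-1$ and distance $3$. For these $m$, Theorem \ref{thm:walsh} gives $L(m,3)\leq2^{2m+\rho}=(2m+\rho+1)4^m$, and $\rho=O(\log m)$.
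\end{proof}

\begin{cor}\label{cor:qudits}
Fix $d\geq2$. If $1\leq N=o(m)$, then $L_d(m,N)=d^{2m+o(m)}$, and the same holds when arbitrary unitary pulses are allowed. For fixed $N\geq3$,
\[m^{k-o(1)}\leq\frac{L_d(m,N)}{d^{2m}}\leq m^{N\log d+o(1)}\,.\]
\end{cor}

\begin{proof}
The upper bounds follow from Proposition \ref{prop:gv}, since $N\log(256m/N)=o(m)$ when $N=o(m)$. The lower bounds are Remark \ref{rk:first} and Theorem \ref{thm:lower} with $\sigma=2m\log d$.
\end{proof}

\begin{rk}
For $N\geq5$ the two sides of \eqref{eq:intro} differ by a factor of order $(\log m)^{k-1}$, which we have not removed. The factor $m^{k-o(1)}$ in the lower bound is proved only for pulses taken from the operators $W_g$. Finally, our results concern large registers. They do not determine the growth of $L(m,N)$ when $m$ is fixed and $N\to\infty$, a regime in which NUDD is shorter than any Walsh schedule.
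\end{rk}

\end{document}
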